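\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Block}{\texttt{Block}}
\newcommand{\Serve}{\texttt{Serve}}
\newcommand{\Skip}{\texttt{Skip}}

\title{Crossing Things Out: A Short Proof that Priorities and Conflicts\\ Can Be Learned from Opaque Transactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller serves single-minded buyers in a hidden priority order, and an
observer sees only who arrives and who wins. Blum, Mansour and
Morgenstern proved that with $n$ buyers the winners can be predicted
efficiently with at most $2n^2$ mistakes. We give a simpler proof. We
write down one list of at most $2n^2$ rules that contains every possible
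mechanism as a sublist. After a mistake, we delete the rule that took
the first wrong step. That rule never belongs to the real mechanism, so
the length of the list bounds the number of mistakes. The argument
applies to the original algorithm as well, and it also yields the known
bounds for additive and unit-demand buyers, with fixed or variable
prices.
\end{abstract}

\section{Introduction}

Each morning, some of a town's clubs ask the manager of the community
hall for space. By noon, the names of the approved clubs are pinned to
the door. A club always needs the same rooms, and is turned down unless
it can have all of them. The manager always goes through the clubs in
the same order. Suppose we see who asked and who was approved, but know
neither the rooms nor the order. How often must we be wrong in guessing
what will be on the door?

Blum, Mansour and Morgenstern~\cite{BMM} showed that with $n$ clubs, or
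\emph{buyers}, an efficient learner need be wrong at most $2n^2$ times.
The obstacle is that a rejection does not reveal who caused it. A bad
guess may come from misjudging the order, or from misjudging which
buyers compete. Their proof tracks these two unknowns separately and
sorts the mistakes into two kinds. In this paper we show that a single
elimination argument takes care of both.

The idea can already be seen when all buyers want the same item. Write
the names $1,\ldots,n$ in a row, and repeat the row $n$ times. Predict
that the winner is the first name on this list that belongs to a buyer
who is present. If this is wrong, cross out that occurrence of the name.
The real order is a sublist: take the $k$th-ranked buyer from the $k$th
row. An occurrence in this sublist is chosen only when all higher-ranked
buyers are absent, and then the prediction is right. So the sublist is
never touched, and there are at most $n^2$ mistakes. For the general
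problem, we put one more entry for each pair of buyers at the front of
the list, and predict one buyer at a time.

\subsection{Our Results}

Our main result is a short proof of the main theorem of~\cite{BMM}, the
$2n^2$ bound for single-minded buyers (Theorem~3.4 there,
Theorem~\ref{thm:single} here). The earlier proof has three parts. An
induction, comparing each buyer's level in a data structure with her
real rank, shows that a permutation can be learned from valid demotions.
One invariant then controls an estimated conflict graph, and a second
shows that each demotion requested is valid. Our proof has one list, one
update and one invariant. It needs no permutation learner and no
comparison of levels with ranks, and it cites no earlier result.

Table~\ref{table:results} lists the bounds we prove. The last four rows
recover the other main bounds of~\cite{BMM} by the same method, and are
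not needed for the first. As in~\cite{BMM}, the unit-demand rows use a
known algorithm to learn a \emph{single} buyer. Our contribution is the
proof, not the numbers: a careful count in~\cite{BMM} also gives
$n(n-1)$, and the last row improves on their ellipsoid-based bound only
because we cite a faster cutting-plane method.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Buyers & Prices & Observation & Mistakes\\\hline
Single-minded & fixed & winners only & $n(n-1)$\\\hline
Additive & fixed & allocation & $nm+n^2$\\\hline
Unit-demand & fixed & allocation & $O(n^2m\log m)$\\\hline
Additive & variable & allocation & $O(n^2m\log V)$\\\hline
Unit-demand & variable & allocation & $O(n^2m\log(mV))$\\\hline
\end{tabular}
\caption{Bounds for $n$ buyers, $m\ge2$ items, and values and prices at
most $V\ge 2$. All the algorithms are deterministic and run in
polynomial time.\label{table:results}}
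\end{table}

\subsection{Related Work}

The closest work is~\cite{BMM}, whose proof is the only earlier one we
know; our comparisons refer to its arXiv version. The model, the use of
pairwise conflicts in place of demand sets, the attention to the first
wrong prediction, and the idea of restarting a per-buyer learner at each
level all come from there. Our algorithm is a close relative of theirs,
as Corollary~\ref{cor:original} makes precise.

Lists of prioritized rules are the decision lists of
Rivest~\cite{Rivest}. Our repeated rows re-encode the levels used to
learn such lists online~\cite{HSW}, which~\cite{BMM} also builds on:
deleting one copy of a rule exposes the next copy, one level down. That
$n$ copies of $1,\ldots,n$ contain every permutation is folklore.
Learning by deleting refuted candidates goes back to
Valiant~\cite{Valiant}. Shapiro~\cite{Shapiro} repairs a logic program
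by removing a clause that draws a false conclusion from true premises,
and Khardon~\cite{Khardon} learns rule lists that act one step at a
time. What we add is the observation that the whole mechanism, conflicts
and priorities together, is a rule list that can continue from
\emph{any} correct partial outcome. This is what lets one deletion rule
learn all of it.

\section{Model and Preliminaries}

There are $n$ buyers, $m$ items, and an unknown priority order
$i_1\succ i_2\succ\cdots\succ i_n$ on the buyers. We say $j$ is
\emph{ahead of} $i$ if $j\succ i$. In each round an arbitrary set
$S\subseteq[n]$ arrives, and its members take turns, in priority order,
choosing from the items that are left. The learner sees $S$, predicts
the outcome, and is then shown the outcome. A round in which any part of
the prediction is wrong is a \emph{mistake}. We bound the total number
of mistakes over any sequence of rounds.

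A \emph{single-minded} buyer $i$ has an unknown demand set $D_i$. She
\emph{wins}, and takes $D_i$, if all of it is left at her turn;
otherwise she takes nothing. The outcome is just the set $W\subseteq S$
of winners. Two buyers \emph{conflict} if their demand sets meet. Thus,
for $i\in S$,
\begin{equation}\label{eq:win}
i \text{ wins}\iff\text{no winner ahead of $i$ conflicts with $i$.}
\end{equation}
In particular, no two winners conflict.

\section{Single-Minded Buyers}\label{sec:single}

We build a prediction by \emph{marking} the buyers of $S$, one at a
time, as winners or losers. There are two kinds of rule.
\begin{itemize}
\item $\Block\{i,j\}$ applies if $i,j\in S$, one of them is marked a
  winner, and the other is unmarked. It marks the other a loser.
\item $\Serve(i)$ applies if $i\in S$ is unmarked. It marks $i$ a winner.
\end{itemize}
A rule may occur several times in our list; each occurrence is an
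\emph{entry}.

\begin{algorithm}[h]
\SetAlgoRefName{CrossOut}
Let $L$ list $\Block\{i,j\}$ for all pairs, followed by $n$ rows, each
equal to $\Serve(1),\ldots,\Serve(n)$\;
\For{each round}{
  Receive $S$, with all buyers unmarked\;
  While some entry of $L$ applies, apply the first one that does\;
  Predict the set of buyers marked as winners, and receive $W$\;
  If some mark was wrong, delete from $L$ the entry that made the
  first wrong mark\;
}
\caption{Predicts the winners among single-minded buyers\label{alg:cross}}
\end{algorithm}

\begin{thm}\label{thm:single}
Algorithm~\ref{alg:cross} predicts the winning set of single-minded
buyers in polynomial time per round, with at most $n(n-1)<2n^2$ mistakes.
\end{thm}

\begin{proof}
Call an entry \emph{genuine} if it is $\Block\{i,j\}$ for a conflicting
pair, or $\Serve(i_k)$ in row $k$. We show that genuine entries are
never deleted.

Suppose they are all in $L$ when a round starts. Then every buyer of $S$
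gets marked, so a mistake implies a wrong mark. Consider a genuine entry
that is applied while all marks so far are right.
\begin{itemize}
\item If it is a $\Block$, the buyer it marks conflicts with a winner,
  so she loses.
\item If it is $\Serve(i_k)$, no earlier genuine entry applies. So every
  buyer of $S$ ahead of $i_k$ is marked, and no buyer marked a winner
  conflicts with $i_k$. By~\eqref{eq:win}, she wins.
\end{itemize}
Either way the new mark is right. Hence the first wrong mark is not made
by a genuine entry.

Each mistake therefore deletes one of the $\binom n2+n^2<2n^2$ entries.
Copies of $\Serve(i_k)$ after row $k$ are never applied, so in fact at
most $\binom n2+\sum_k(k-1)=n(n-1)$ entries are deleted. A round scans
$L$ at most $n+1$ times.
\end{proof}

This completes the proof of the main result. Since~\cite{BMM} states the
theorem for a particular algorithm, we check that the proof covers that
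algorithm too. It keeps a graph $\widehat G$, initially complete, and a
level for each buyer, initially $1$. It orders $S$ by level, breaking
ties in a fixed order that we may take to be $1,\ldots,n$, and predicts
the greedy independent set $\widehat W$ of $\widehat G$ in that order.
After a mistake, it removes an edge of $\widehat G$ lying inside $W$ if
there is one. Otherwise it adds $1$ to the level of the first buyer in
$\widehat W\setminus W$.

\begin{corollary}\label{cor:original}
The algorithm \textup{SingleMinded} of~\cite{BMM} makes at most $n(n-1)$
mistakes.
\end{corollary}

\begin{proof}
Encode its state as the sublist of the initial $L$ that has
$\Block\{i,j\}$ for each edge of $\widehat G$, and $\Serve(i)$ in every
row from $i$'s level onward. Running this list serves the first unmarked
buyer, blocks her unmarked neighbors, and repeats, so it predicts
$\widehat W$. Removing an edge inside $W$ deletes a $\Block$ that is not
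genuine. If there is no such edge, the first wrong mark is not made by a
$\Block$, since both of its buyers would be in $W$. It is thus made by
serving the first buyer in $\widehat W\setminus W$, and raising her
level deletes exactly that entry. So again every mistake deletes an
entry that is not genuine, and the same count applies.
\end{proof}

\section{Additive and Unit-Demand Buyers}\label{sec:alloc}

In this section the outcome is the whole allocation $(X_i)_{i\in S}$. We
allow a known number $c_e\geq1$ of copies of each item $e$, with each
buyer taking at most one copy. Buyer $i$ has unknown values
$v_i(e)\in[0,V]$. Prices $p$ are either fixed, or are announced with $S$
and lie in $\{0,\ldots,V\}^m$. An \emph{additive} buyer takes every
available item with $v_i(e)>p(e)$. A \emph{unit-demand} buyer takes the
available option that maximizes $v_i(e)-p(e)$, breaking ties in a fixed
unknown order. Her options are the single items and a null option $0$,
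which is always available and has $v_i(0)=p(0)=0$.

\subsection{Additive buyers at fixed prices}

\begin{thm}\label{thm:add}
For additive buyers at fixed prices, the allocation can be predicted in
polynomial time with at most $nm+n^2$ mistakes.
\end{thm}

\begin{proof}
We now mark each pair $(i,e)\in S\times[m]$ yes or no, to predict
whether $i$ gets $e$. The rule $\Skip(i,e)$ applies if this pair is
unmarked, and marks it no. The rule $\Serve(i)$ applies if some pair
$(i,e)$ is unmarked. It takes the least such $e$, and writes yes if
fewer than $c_e$ pairs $(j,e)$ are marked yes, and no otherwise. Run
Algorithm~\ref{alg:cross} with the $nm$ $\Skip$ rules in place of the
$\Block$ rules.

The genuine entries are $\Skip(i,e)$ with $v_i(e)\le p(e)$, and
$\Serve(i_k)$ in row $k$. While they are all present, every pair gets
marked. A genuine $\Skip$ is always right. Suppose a genuine
$\Serve(i_k)$ marks $(i_k,e)$ while all marks so far are right. No
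earlier genuine entry applies, so $i_k$ wants $e$ and all buyers of $S$
ahead of her are fully marked. If the entry writes yes, those buyers
leave her a copy of $e$. If it writes no, all copies go to other buyers.
The mark is right in both cases. So no genuine entry is deleted, and
each mistake deletes one of the $nm+n^2$ entries.
\end{proof}

\subsection{Variable prices and unit demand}

Let $f_i(A,p)$ be the bundle that buyer $i$ chooses when the available
items are $A$. For both types of buyer, withdrawing items she did not
choose leaves her choice unchanged:
\begin{equation}\label{eq:withdraw}
f_i(A,p)\subseteq A'\subseteq A\quad\Longrightarrow\quad f_i(A',p)=f_i(A,p).
\end{equation}
A \emph{single-buyer learner} is shown pairs $(A,p)$ online and predicts
$f_i(A,p)$.

\begin{thm}\label{thm:lift}
Suppose a class of buyers satisfies~\eqref{eq:withdraw} and has a
deterministic polynomial-time single-buyer learner with mistake bound
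$M$. Then the allocation can be predicted in polynomial time with at
most $n^2(M+1)$ mistakes.
\end{thm}

\begin{proof}
The list is just the $n$ rows of $\Serve$ entries, and each entry has
its own copy of the learner. The entry $\Serve(i)$ applies if $i\in S$
is unmarked. It marks $i$ with the bundle its learner predicts on
$(A',p)$, where $A'$ is the set of items of which the marks so far leave
a copy. After a mistake, we \emph{charge} the entry that made the first
wrong mark, by giving its learner the example $(A',p)$ with label $X_i$.
Learners receive no other examples. An entry is deleted at its
$(M+1)$st charge.\footnote{We also delete an entry if its learner fails
or exceeds its time bound. This requires mislabeled examples, which
genuine entries never receive.}

Again call $\Serve(i_k)$ in row $k$ genuine. While all genuine entries
are present, every buyer of $S$ gets marked. Suppose the genuine entry
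for $i$ is charged, and let $A$ be the set really offered to $i$. When
the entry was applied, the marks were all right and covered every buyer
of $S$ ahead of $i$, so $A'\subseteq A$. Those marks were real bundles
of other buyers, so $X_i\subseteq A'$. By~\eqref{eq:withdraw},
$X_i=f_i(A',p)$. The learner of a genuine entry thus receives only
correctly labeled examples, and errs on each of them. So the entry is
charged at most $M$ times and is never deleted. Every mistake is a
charge, and there are at most $n^2(M+1)$ charges.
\end{proof}

It remains to supply single-buyer learners. For unit demand we use a
cutting-plane method as an online learner, an idea of Maass and
Tur\'an~\cite{MT} that is also used in~\cite{BMM}.

\begin{fact}[Vaidya~\cite{Vaidya}; see also~\cite{LSW}]\label{fact:vaidya}
Let $K\subseteq[-R,R]^d$ be a convex set containing a ball of radius
$r$. Suppose each query $x\notin K$ is answered with a vector $a\ne0$
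such that $a\cdot y\ge a\cdot x$ for all $y\in K$. A deterministic
algorithm, running in time polynomial in $d$ and $\log(R/r)$, reaches a
point of $K$ within $O(d\log(dR/r))$ queries.
\end{fact}

\begin{corollary}
The last three bounds of Table~\ref{table:results} hold.
\end{corollary}

\begin{proof}
We bound $M$ and apply Theorem~\ref{thm:lift}.

\emph{Additive buyers.} At integer prices, only the numbers
$\lceil v(e)\rceil\in\{0,\ldots,V\}$ matter. For each item, keep the
interval of candidates consistent with the examples, and predict by
majority vote. Every mistake at least halves one of the intervals, so
$M\le m\log_2(V+1)$.

\emph{Unit-demand buyers.} Number the options with distinct
$\tau(e)\in\{0,\ldots,m\}$, so that $\tau$ increases with the fractional
part of $v(e)$ and, when those are equal, with the buyer's tie-breaking
preference. Put $u(e)=\lfloor v(e)\rfloor+\tau(e)/(m+1)$. At integer
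prices, her choice is the available option maximizing $u(e)-p(e)$, and
it beats every other available option by at least $1/(m+1)$. Let
$K\subseteq\mathbb R^{m+1}$ be the cube of half-width $1/(3m+3)$ around
$u$. Run the algorithm of Fact~\ref{fact:vaidya} with $R=V+2$, and
predict an available option maximizing $x(e)-p(e)$, where $x$ is the
current query. If we predict $g$ and she takes $e\neq g$, then
\[
x(e)-x(g)\;\le\;p(e)-p(g)\;<\;y(e)-y(g)\qquad\text{for all }y\in K.
\]
So $x\notin K$, and we answer the query with
$a=\mathbf 1_e-\mathbf 1_g$. This gives $M=O(m\log(m(V+2)))$. At fixed
prices, the buyer simply has a ranking of her options. This is the case
$V=0$ with that ranking as the tie-breaking order, so $M=O(m\log m)$.
\end{proof}

\section{Discussion}

All three theorems rest on one property: the genuine entries can
continue from any correct partial outcome. The other entries may act out
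of turn, but they do no harm as long as they are right, and the first of
them to be wrong takes the blame. It would be interesting to know which
other mechanisms can be written as rule lists with this property.

For single-minded buyers, the adversary of~\cite{BMM} forces a mistake
on each of the $\binom n2$ pairs of buyers, so Theorem~\ref{thm:single}
is within a factor of two of the best deterministic bound. We do not
know whether an efficient algorithm can close that gap. Nor does our
argument answer the question of~\cite{BMM} of whether unit-demand buyers
at fixed prices can be learned efficiently with $O(nm\log m)$ mistakes.

\end{document}
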